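\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\textbf{The only bipartite distance-regular graphs with $c_2=2$, $c_3=3$ and large diameter are the hypercubes and the folded hypercubes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a bipartite distance-regular graph with $c_2=2$, $c_3=3$ and diameter larger than an absolute constant is a hypercube or a folded hypercube. No symmetry is assumed. We also prove a Higman-type eigenvalue inequality. It bounds the girth of a distance-regular graph, independently of the valency, whenever the second largest eigenvalue is at least $a_1+b_1^{3/4+\varepsilon}$.
\end{abstract}

\section{Introduction}

The following problem goes back to the book of Bannai and Ito \cite{bi}.

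\medskip
\textbf{Problem:} Classify the distance-regular graphs of sufficiently large diameter.
\medskip

Bang, Dubickas, Koolen and Moulton \cite{bdkm} showed that each valency $k\ge3$ occurs only finitely often. Park, Koolen and Markowsky \cite{pkm} extended this to graphs with $D\ge6$ and bounded $k_2/k$. Neither result applies when $k$ is unbounded and much larger than $c_2$. We solve the problem for a class of this kind, defined by two intersection numbers.

\begin{theorem}\label{main}
There is an absolute constant $D_0$ such that every bipartite distance-regular graph with $c_2=2$, $c_3=3$ and diameter at least $D_0$ is a hypercube or a folded hypercube.
\end{theorem}

\textbf{Remark:} The coset graph of the extended binary Golay code has $c_2=2$, $c_3=3$ and diameter four. The bipartite double of the coset graph of the binary Golay code has $c_2=2$, $c_3=3$ and diameter seven. Hence $D_0\ge8$. We do not compute a value of $D_0$.

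Distance-regular graphs that begin like a hypercube were studied by Brouwer \cite{br} and by Rif\`a and Huguet \cite{rh}. Bamberg, Devillers, Fawcett and Praeger \cite{bdfp} classified the graphs with these local parameters in which a vertex stabilizer is $4$-homogeneous on the neighbors, using the classification of the finite simple groups.

A graph as in Theorem~\ref{main} is covered by a hypercube, and the fibres are completely regular codes of minimum distance at least eight. They need not be linear. Such codes are the subject of a conjecture of Neumaier \cite{neu}, whose corrected form says that a completely regular code with more than two words has minimum distance at most eight; see \cite{brz}. This is known for perfect and for uniformly packed codes \cite{tie,zl,til}, where the covering radius exceeds the packing radius by at most one. It is also known for binary linear completely transitive codes \cite{brz0}. Theorem~\ref{main} bounds both the minimum distance and the covering radius of the fibres by absolute constants, unless they have at most two words.

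\medskip
The corresponding question for graphs that begin like a tree is whether the head $h$, and hence the girth, is bounded by an absolute constant (cf.\ \cite{dkt}). We do not settle this conjecture, but we prove it for graphs with a large second eigenvalue $\theta_1$.

\begin{theorem}\label{girth}
Let $\Gamma$ be a distance-regular graph with valency $k\ge3$, diameter $D$ and head $h\ge3$. Then $\theta_1\le a_1+4b_1^{3/4+3/h}$. Moreover,
\[
\theta_1\le a_1+\frac{4\,b_1^{1+3/h}}{(c_j\,b_{j+h-2})^{1/4}}\qquad(2\le j\le D-h).
\]
In particular, for each $\varepsilon>0$ the head is bounded on the class of all distance-regular graphs with $k\geq 3$ and $\theta_1\ge a_1+b_1^{3/4+\varepsilon}$.
\end{theorem}

The exponent $3/4$ is that of the Haemers--Roos inequality for generalized hexagons \cite{hr}.

\medskip
The proof of Theorem~\ref{main} plays three estimates against each other. Section 2 collects the background. In Section 3 we show that the $c_i$ grow supermultiplicatively. In Section 4 we bound $\theta_1$ from above, which keeps the $c_i$ small, and we prove Theorem~\ref{girth}. In Section 5 we show by a $2$-adic argument that the $c_i$ must be large, and we deduce Theorem~\ref{main}.

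\section{Definitions and preliminaries}

We follow the notation of \cite{bcn}, where the unproved facts of this section can be found. Let $\Gamma$ be a distance-regular graph with $v$ vertices, valency $k$, diameter $D$, intersection numbers $a_i,b_i,c_i$ and distance matrices $A_i$, and put $A=A_1$. The $c_i$ are nondecreasing, the $b_i$ are nonincreasing, and $b_i\ge c_j$ when $i+j\le D$. The \emph{head} $h$ is the number of indices $i$ with $1\le i\le D-1$ and $(c_i,a_i,b_i)=(c_1,a_1,b_1)$.

The eigenvalues $k=\theta_0>\dots>\theta_D$ are those of the symmetric tridiagonal matrix $T$ with diagonal entries $a_i$ and off-diagonal entries $\sqrt{b_ic_{i+1}}$. Interlacing with the rows $i,i+1,i+3,i+4$ of $T$ gives, in the spirit of \cite[Section 3]{pkm},
\begin{equation}\label{inter}
\theta_1^2\ge\min\{b_ic_{i+1},\,b_{i+3}c_{i+4}\}\qquad(0\le i\le D-4).
\end{equation}

The \emph{standard sequence} of an eigenvalue $\theta$ is defined by $u_0=1$, $u_1=\theta/k$ and $c_iu_{i-1}+a_iu_i+b_iu_{i+1}=\theta u_i$. We write $u_i(x)$ for the polynomial of degree $i$ obtained by replacing $\theta$ with a variable $x$. The primitive idempotent $E(\theta)$ is a positive multiple of $\sum_iu_i(\theta)A_i$. So there are unit vectors $\hat x$, indexed by the vertices, with
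\[
\langle\hat x,\hat y\rangle=u_{d(x,y)}(\theta),\qquad \sum_{y\sim x}\hat y=\theta\hat x .
\]
The Krein conditions say that the entrywise square of $E(\theta)$ is a nonnegative combination of primitive idempotents. Equivalently, there is a probability measure $\nu$ on the eigenvalues with
\begin{equation}\label{krein}
\int u_i(x)\,d\nu(x)=u_i(\theta)^2\qquad(0\le i\le D).
\end{equation}
We call $\nu$ the \emph{Krein measure} of $\theta$.

\begin{lemma}\label{cos}
Let $\Gamma$ be bipartite and let $\theta=\tau k$ be an eigenvalue with $0<\tau<1$. If $p\le D$ and $4c_p\le k\tau^2$, then $0<\frac12\tau u_i\le u_{i+1}\le\tau u_i$ for $0\le i<p$.
\end{lemma}

\begin{proof}
This holds for $i=0$. If $\tau u_i\le u_{i-1}\le2u_i/\tau$, then $b_iu_{i+1}=k\tau u_i-c_iu_{i-1}$ lies between $\frac12k\tau u_i$ and $b_i\tau u_i$. The result follows by induction.
\end{proof}

The vertices of the hypercube $Q_k$ are the subsets of $\{1,\dots,k\}$. Its eigenvalues are the integers $k-2w$ with $0\le w\le k$, and its primitive idempotents have entries in $2^{-k}\mathbb Z$. We write $\omega_i(x)$ for its polynomials $u_i(x)$.

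A bipartite distance-regular graph $\Gamma$ with $c_2=2$ and $c_3=3$ is \emph{covered} by $Q_k$ \cite[Section 4.3B]{bcn}. This means that there is a map $\pi:Q_k\to\Gamma$ which is bijective on each neighborhood. The fibres of $\pi$ have equal size, so $v$ is a power of two. Every eigenvalue of $\Gamma$ is an eigenvalue of $Q_k$. The distance $d(\pi z,x)$ equals the distance from $z$ to the fibre $\pi^{-1}(x)$.

Put $J(z)=d(\pi\emptyset,\pi z)$. For an eigenvalue $\theta$ of $\Gamma$, the function $z\mapsto u_{J(z)}(\theta)$ is a $\theta$-eigenfunction of $Q_k$ with value $1$ at $\emptyset$. Hence
\begin{equation}\label{avg}
\omega_i(\theta)=\text{the average of }u_{J(z)}(\theta)\text{ over all $i$-sets }z.
\end{equation}

\begin{lemma}\label{design}
Let $\Gamma$ be bipartite with $c_2=2$ and $c_3=3$, and suppose that $\Gamma$ is not a hypercube or a folded hypercube. Let $e\ge3$ be maximal such that $c_i=i$ for all $i\le e$. Then:
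\begin{itemize}
\item[(i)] $e<D$ and $c_{e+1}\ge2(e+1)$;
\item[(ii)] $k\ge e^{3/2}$ and $k\ge2(e+2)$;
\item[(iii)] $J(z)=|z|$ if $|z|\le e+1$, and $J(z)=e$ for at least a fraction $1/k$ of the $(e+2)$-sets $z$.
\end{itemize}
\end{lemma}

\begin{proof}
If $e=D$, then $k=c_D=D$ and $v=2^k$, so $\Gamma=Q_k$. Thus $e<D$. Lifting geodesics shows that a vertex at distance $i$ from a fibre has exactly $N_i=c_1\cdots c_i/i!$ nearest points in it. So $N_i=1$ for $i\le e$, and $N_{e+1}=c_{e+1}/(e+1)$ is an integer other than $1$. This proves (i).

Two closest points of a fibre are at an even distance $2i$, and a midpoint between them shows that $N_i\ge2$. So distinct points of a fibre are at distance at least $2e+2$. This gives the first part of (iii).

Call the $(2e+2)$-sets in the fibre of $\emptyset$ \emph{blocks}. Every $(e+1)$-set lies in exactly $\lambda=N_{e+1}-1\ge1$ blocks, and two blocks share at most $e+1$ points. Hence $\lambda(e+1)\le k-e-1$. If $k=2e+2$, the fibres are the antipodal pairs and $\Gamma$ is a folded hypercube. So $k>2e+2$, and the blocks through a fixed $(e-1)$-set give a $2$-$(k-e+1,e+3,\lambda)$ design with incomplete blocks. Fisher's inequality says that $\lambda(k-e)/(e+2)\ge e+3$. Therefore $(k-e)^2\ge(e+1)(e+2)(e+3)$, which implies (ii).

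Finally, add a random point to a random $(e+1)$-set. The resulting set $z$ lies in a block with probability at least $1/k$, and in that case $J(z)=e$.
\end{proof}

\section{The growth of the intersection numbers}

Part (i) of the next lemma is essentially due to Koolen \cite{koolen}. For $j=2$, an inequality of the type in part (ii) is due to Curtin \cite{curtin}. Chen \cite{chen} recently obtained related logarithmic diameter bounds by curvature methods.

\begin{lemma}\label{growth}
Let $\Gamma$ be a bipartite distance-regular graph, and let $(\gamma_i)_{i=0}^D$ be either of the sequences $(c_i)$ and $(b_{D-i})$. Let $i\ge1$, $j\ge2$ and $i+j-1\le D$, and suppose that $\ell=c_j-c_{j-1}>0$. Then:
\begin{itemize}
\item[(i)] $\gamma_{i+j-1}\ge\gamma_i+c_{j-1}$;
\item[(ii)] if $\gamma_{i+j-1}\le k/2$, then
\[
\gamma_{i+j-1}\ge\frac{\ell\gamma_i}{1+8\gamma_ic_j/k}\ge\min\Big\{\frac{\ell\gamma_i}2,\ \frac{\ell k}{16c_j}\Big\}.
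\]
\end{itemize}
\end{lemma}

\begin{proof}
Fix a vertex $o$. Define the \emph{level} of $x$ to be $d(o,x)$ in the first case and $D-d(o,x)$ in the second. A vertex of level $l$ has $\gamma_l$ lower neighbors and $k-\gamma_l$ upper neighbors. Say that $x'$ is \emph{above} $x$ if its level exceeds that of $x$ by exactly $d(x,x')$.

Fix $x$ of level $i$, and let $U$ be the set of its lower neighbors. Let $X\ne\emptyset$ be the set of vertices above $x$ at distance $j-1$. For $x'\in X$ and $y\in U$ put
\[
L(x',y)=\{s\sim x': d(s,y)=j-1,\ d(s,x)=j\}.
\]
Of the $c_j$ neighbors of $x'$ closer to $y$, exactly $c_{j-1}$ are closer to $x$. So $|L(x',y)|=\ell$. Each $s\in L(x',y)$ is above $y$ and is a lower neighbor of $x'$. Hence
\begin{equation}\label{union}
\gamma_{i+j-1}\ge c_{j-1}+\Big|\bigcup_{y\in U}L(x',y)\Big|.
\end{equation}
If $s\in L(x',y)$, then $y$ is a neighbor of $x$ which is closer to $s$ but not closer to $x'$. Given $s$ and $x'$, there are at most $\ell$ such $y$. So the union has at least $\gamma_i$ elements, which proves (i).

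For (ii), fix distinct $y,y'\in U$. Let $S$ be the set of vertices above $y$ at distance $j-1$. Counting ascending paths gives
\[
|S|=|X|\,\frac{k-\gamma_{i-1}}{k-\gamma_{i+j-2}}\le2|X|.
\]
Take a random ascending path $y=w_0,\dots,w_{j-1}$. Its end is uniformly distributed on $S$. We have $d(w_l,y')\in\{l,l+2\}$ and $d(w_0,y')=2$. Suppose that $d(w_{l-1},y')=l+1$. Then $c_{l+1}$ neighbors of $w_{l-1}$ are closer to $y'$, and they include the $c_{l-1}$ lower neighbors that are closer to $y$. So $d(w_l,y')=l$ with conditional probability at most $2(c_{l+1}-c_{l-1})/k$. Summing over $l$, we see that at most a fraction $4c_j/k$ of $S$ is at distance $j-1$ from $y'$.

If $s\in L(x',y)$, then $x'$ is a neighbor of $s$ which is closer to $x$ but not closer to $y$. Given $s$ and $y$, there are at most $\ell$ such $x'$. Therefore
\[
\sum_{x'\in X}|L(x',y)\cap L(x',y')|\le\frac{8\ell c_j}{k}|X|.
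\]
So for some $x'\in X$, the sum of $|L(x',y)\cap L(x',y')|$ over all $(y,y')\in U^2$ is at most $\ell\gamma_i(1+8\gamma_ic_j/k)$. By the Cauchy--Schwarz inequality, the union in \eqref{union} then has at least $\ell\gamma_i/(1+8\gamma_ic_j/k)$ elements.
\end{proof}

\section{Upper bounds on the second largest eigenvalue}

We begin with graphs that look like a tree. Applying the vectors $\hat x$ to subtrees is an idea from Terwilliger's multiplicity bound \cite{ter}.

\begin{proof}[Proof of Theorem~\ref{girth}]
Put $q=b_1$ and $\theta=\theta_1$. As $c_2=1$, every edge lies in a unique maximal clique, which we call a \emph{line}. Lines have $a_1+2$ vertices, and $k\le2q$. Call a path \emph{reduced} if no two consecutive edges lie in one line. A reduced path of positive length has $q$ reduced extensions by one step, and we call their ends the \emph{children} of its last vertex. Since $b_i=q$ for $1\le i\le h$, reduced paths of length at most $h+1$ are geodesics.

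If $D=h+1$, delete the last row and column of $T$. The resulting matrix has largest eigenvalue at most $a_1+2\sqrt q$, as one sees by applying the corresponding part of the intersection matrix to the positive vector $(q^{-i/2})_i$. By interlacing, $\theta\le a_1+2\sqrt q$.

So let $D\ge h+2$. As $c_2b_h=q$, it suffices to prove the displayed inequality of the theorem. As $c_jb_{j+h-2}\le q^2$, we may assume that $\theta\ge a_1+2\sqrt q$. Write
\[
\theta=a_1+q\rho+\rho^{-1},\qquad q^{-1/2}\le\rho<1 .
\]
Define $\varphi_0=1$, $\varphi_1=\theta/k$ and $q\varphi_{i+1}=(\theta-a_1)\varphi_i-\varphi_{i-1}$. Then $u_i=\varphi_i$ for $i\le h+1$. The differences $\eta_i=\varphi_i-\varphi_{i+1}$ satisfy the same recurrence, with $\eta_0>0$ and $\eta_1=\eta_0(\theta+1)/q$. By induction $\eta_{i+1}\ge\rho\eta_i$. Also $1-\varphi_2=\eta_0+\eta_1\le4\eta_0$. Comparing the two recurrences at $i=h+1$ gives
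\[
b_{h+1}(\varphi_{h+2}-u_{h+2})=(a_{h+1}-a_1)(\varphi_{h+1}-\varphi_{h+2})+(c_{h+1}-1)(\varphi_h-\varphi_{h+2}).
\]
Both coefficients on the right are nonnegative integers. By the definition of $h$ they are not both zero. Hence
\begin{equation}\label{gap}
\varphi_{h+2}-u_{h+2}\ge\rho^{h+1}\eta_0/q .
\end{equation}

Let $l=\lfloor(h-1)/2\rfloor$, and measure levels by the distance from a fixed vertex. Choose $x'$ of level $j-1+l$ and $x$ of level $j+h-1-l$ with $d(x,x')=h-2l$. Let $X$ be the set of ends of the ascending paths of length $l$ from $x$. Let $Y$ be the set of ends of the descending paths of length $l$ from $x'$. Then $|X|\ge b_{j+h-2}^{\,l}$ and $|Y|\ge c_j^{\,l}$.

For $w\in X$, let $\xi_w$ be the average of $\hat z$ over the upper neighbors $z$ of $w$, minus the average of $\hat z$ over all children $z$ of $w$. For $w\in Y$, define $\xi_w$ in the same way with lower neighbors. In both cases the selected neighbors exist and are children of $w$. So $\|\xi_w\|^2\le2(1-\varphi_2)\le8\eta_0$.

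Let $w,w'$ be distinct vertices, both in $X$ or both in $Y$. All children of $w$ are joined to all children of $w'$ by reduced paths of one common length, which is at most $2l+2\le h+1$. Hence $\langle\xi_w,\xi_{w'}\rangle=0$.

Now let $w\in X$ and $w'\in Y$, so that $d(w,w')=h$. For any child $z'$ of $w'$, the relation $\sum_{z\sim w}\hat z=\theta\hat w$ shows that the average of $\langle\hat z,\hat z'\rangle$ over the children $z$ of $w$ is $\varphi_{h+2}$. The same holds with $w$ and $w'$ interchanged. An upper neighbor of $w$ and a lower neighbor of $w'$ are at distance $h+2$. Hence $\langle\xi_w,\xi_{w'}\rangle=u_{h+2}-\varphi_{h+2}$.

Apply the Cauchy--Schwarz inequality to $\sum_{w\in X}\xi_w$ and $\sum_{w\in Y}\xi_w$. With \eqref{gap}, this gives
\[
(c_jb_{j+h-2})^l\rho^{2h+2}\le64q^2 .
\]
Since $l\ge(h+1)/2-3/2$ and $c_jb_{j+h-2}\le q^2$, we get
\[
\rho\le(64q^5)^{1/(2h+2)}(c_jb_{j+h-2})^{-1/4}.
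\]
The required inequality follows from $\theta-a_1\le2q\rho$.

For the last assertion, we get $h\le6/\varepsilon$ whenever $h\geq 3$ and $b_1^{\varepsilon/2}\ge4$. For the remaining values of $b_1$, there are finitely many graphs with $h\ge3$, by $k\le2b_1$ and \cite{bdkm}.
\end{proof}

We now turn to graphs that look like a hypercube. A \emph{bad sequence} is a sequence of bipartite distance-regular graphs with $c_2=2$, $c_3=3$ and $D\to\infty$, none of which is a hypercube or a folded hypercube. Theorem~\ref{main} says that no bad sequence exists.

By Lemma~\ref{growth}(i) with $j=2$, the $c_i$ of such a graph are strictly increasing. So $k\ge D\to\infty$. Along a bad sequence, $e$ is as in Lemma~\ref{design}. We write $f\lesssim g$ for $f\le k^{o(1)}g$, uniformly in any indices involved.

\begin{lemma}\label{early}
Along a bad sequence, $c_j\lesssim1$ for each fixed $j$.
\end{lemma}

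\begin{proof}
Suppose that $c_j\ge k^\varepsilon$ along a subsequence, where $\varepsilon>0$. For large $k$, some $j'$ with $2\le j'\le j$ has $c_{j'}-c_{j'-1}\ge c_j/j$. Lemma~\ref{growth}(ii), applied with $j'$, gives
\[
c_{i+j}\ge\min\{k^\varepsilon c_i/(2j),\ k/(16j)\}\qquad(1\le i\le D-j).
\]
So $c_{i_0}\ge k/(16j)$ for some $i_0$ depending only on $j$ and $\varepsilon$. By Lemma~\ref{growth}(i) we have $c_{i+i_0}\ge c_i+c_{i_0}$ whenever $i+i_0\le D$. Thus $D\le(16j+1)i_0$, a contradiction.
\end{proof}

\begin{proposition}\label{theta}
Along a bad sequence, $\theta_1^2/k\lesssim\sqrt{ke}$.
\end{proposition}

\begin{proof}
Write $\theta_1=\tau k=k-2w$, so that $\tau>0$ and $1-\tau\ge2/k$. Suppose that the claim fails. Passing to a subsequence, we may assume that $\tau^4\ge k^\varepsilon e/k$ for a fixed $\varepsilon>0$, and that either $e\to\infty$ or $e$ is constant. Put $r=e+2$ and $s=\lfloor(e+1)/2\rfloor\ge2$.

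Let $\nu$ and $\nu_0$ be the Krein measures of $\theta_1$ in $\Gamma$ and in $Q_k$. We regard $X=x/k-\tau^2$ as a function of the eigenvalue $x$, and note that $|X|\le2$. By Lemma~\ref{design}(iii) and \eqref{krein}, the two measures give the same integral to each $\omega_i$ with $i<r$. So they agree on all polynomials of degree less than $r$.

\medskip
\textbf{Claim 1:} $\int X^{2s}d\nu=\int X^{2s}d\nu_0\le2(1-\tau)^2(4s/k)^s$.
\medskip

The measure $\nu_0$ is the law of $k-2|y\triangle y'|$ for independent uniformly random $w$-sets $y,y'$. So $X=4(Z-\mathbb EZ)/k$, where $Z=|y\cap y'|$ is hypergeometric. Hoeffding's inequality \cite{hoe} says that $\Pr(|Z-\mathbb EZ|\ge t)\le2\exp(-2t^2/w)$. Hence $\mathbb E(Z-\mathbb EZ)^{2s}\le2\,s!\,(w/2)^s$. The claim follows from $2w=k(1-\tau)$ and $s\ge2$.

\medskip
\textbf{Claim 2:} $\int|X|^r\,d(\nu+\nu_0)\ge2^{-r}k^{-1}(1-\tau)^2(\tau/2)^{2e}$ for large $k$.
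\medskip

Let $z$ be a random $r$-set. By \eqref{krein} and \eqref{avg},
\[
\int\omega_r\,d\nu-\int\omega_r\,d\nu_0=\mathbb E\,u_{J(z)}(\theta_1)^2-\omega_r(\theta_1)^2=\operatorname{Var}u_{J(z)}(\theta_1).
\]
By Lemma~\ref{design}(iii), this variance is at least $k^{-1}(\omega_e(\theta_1)-\omega_r(\theta_1))^2$. For large $k$ we have $4r\le k\tau^2$. So Lemma~\ref{cos}, applied to $Q_k$, gives
\[
\omega_e(\theta_1)-\omega_r(\theta_1)\ge(1-\tau)(\tau/2)^e .
\]
As a polynomial in $X$, $\omega_r$ has leading coefficient $\prod_{i<r}k/(k-i)\le2^r$. Its terms of lower degree have the same integral under both measures. This proves the claim.

\medskip
\textbf{Case 1)} Suppose that $e\to\infty$. We have $|X|^r\le4X^{2s}$ and $(4s/k)^s\le(3e/k)^{e/2}$. The two claims then give $\tau^4\le Ck^{2/e}e/k$ for an absolute constant $C$. This is a contradiction.

\medskip
\textbf{Case 2)} Suppose that $e$ is constant. Fix an even integer $p\ge r$. Below, $C$ denotes various constants depending only on $e$ and $p$. By Lemma~\ref{early}, eventually $4c_p\le k\tau^4$. So $0<u_j(\theta_1)\le\tau^j$ for $j\le p$, by Lemma~\ref{cos}.

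We have $(x/k)^p=\sum_jq_ju_j(x)$, where $q_j$ is the probability that a simple random walk of $p$ steps ends at distance $j$ from its start. Such a walk takes $(p-j)/2$ steps towards its start. So $q_j\le2^p(c_p/k)^{(p-j)/2}\le2^p\tau^{2(p-j)}$. By \eqref{krein}, $\int(x/k)^pd\nu\le C\tau^{2p}$. The same argument applies to $Q_k$. Thus
\[
\int X^p\,d(\nu+\nu_0)\le C\tau^{2p}.
\]
Put $R=k^{\varepsilon/4}\tau^2$, and use the inequality $|X|^r\le R^{r-2s}X^{2s}+R^{r-p}X^p$. The last term has integral at most $Ck^{\varepsilon(r-p)/4}$. The right side of Claim 2 is at least a constant times $k^{-e-3}$. So the last term is negligible if $p$ is chosen large enough. Since $r-2s\le2$, the two claims now give
\[
k^{-1}\tau^{2e}\le Ck^{\varepsilon/2}\tau^{2(r-2s)}k^{-s},
\]
that is, $(k\tau^4)^{s-1}\le Ck^{\varepsilon/2}$. This contradicts $k\tau^4\ge k^\varepsilon$.
\end{proof}

\section{Bipartite graphs covered by a hypercube}

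The nonexistence proofs for perfect codes \cite{tie,zl} use the fact that the product of the zeros of the Lloyd polynomial is divisible by a high power of a prime. We combine this idea with a second product formula, which is special to bipartite graphs. Let $v_2$ denote the $2$-adic valuation, and put $L=\log_2(4k)$.

\begin{lemma}\label{adic}
Let $x_1,\dots,x_n$ be integers with $0<|x_1|<\dots<|x_n|<k$, and put $\alpha_j=v_2(k-x_j)$. Then
\[
n!\;2^{\alpha_1+\dots+\alpha_n}\le2k\,(4L)^n\prod_{j=1}^n|x_j| .
\]
\end{lemma}

\begin{proof}
Let $n_j$ be the number of $i<j$ with $\alpha_i\ge\alpha_j$. These $x_i$ lie in $[-|x_j|,|x_j|]$ and are congruent to $x_j$ modulo $2^{\alpha_j}$. So $n_j2^{\alpha_j}\le2|x_j|$.

Call $j$ a \emph{record} if $n_j=0$. If $j<j'$ are consecutive records, then $2^{\alpha_j}$ divides $x_{j'}-x_j$, so $2^{\alpha_j}\le2|x_{j'}|$. The last record $j$ has $2^{\alpha_j}\le2k$. Multiplying all these inequalities gives
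\[
2^{\alpha_1+\dots+\alpha_n}\prod_{n_j>0}n_j\le2k\prod_{j=1}^n2|x_j| .
\]
The $\alpha_j$ take at most $L$ values. If these occur with frequencies $M_1,M_2,\dots$, then
\[
\prod_{n_j>0}n_j\ge\prod_i(M_i-1)!\ge2^{-n}\prod_iM_i!\ge n!/(2L)^n .\qedhere
\]
\end{proof}

\begin{proposition}\label{arith}
Let $\Gamma$ be a bipartite distance-regular graph with $D\ge3$ which is covered by $Q_k$. Put $n=\lfloor(D-1)/2\rfloor$. Then
\[
(n!)^2\prod_{j=1}^n(k^2-\theta_j^2)^2\le4k^3D^2(8L)^{2n}\prod_{i=1}^{D-1}b_ic_i^2 .
\]
\end{proposition}

\begin{proof}
The eigenvalues are the integers $\pm k,\pm\theta_1,\dots,\pm\theta_n$, together with $0$ if $D$ is even. Put
\[
\Pi=\prod_{j=1}^n(k^2-\theta_j^2),\qquad\Theta=\prod_{j=1}^n\theta_j .
\]
Write $f\approx g$ if $f/g$ is a unit of $R=\mathbb Z[\frac12]$. Congruences between indices are modulo $2$, and products of the $c_i$ run over $1\le i\le D$ unless stated otherwise.

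Every entry of $\prod_{\theta\ne k}(A-\theta I)$ equals $v^{-1}\prod_{\theta\ne k}(k-\theta)$. An entry at distance $D$ also equals $c_1\cdots c_D$. As $v$ is a power of two,
\begin{equation}\label{first}
k^\delta\,\Pi\approx\prod_ic_i,
\end{equation}
where $\delta=1$ for odd $D$ and $\delta=2$ for even $D$.

\medskip
\textbf{Claim 1:} $k\,\Theta\approx\prod_{i\equiv D}c_i$.
\medskip

Each entry of $E(\theta)$ is a sum, over a fibre, of entries of a primitive idempotent of $Q_k$. So it lies in $R$. Conversely, the eigenvalues of $A_i$ are rational algebraic integers. Hence the $A_i$ and the $E(\theta)$ are two bases of the same $R$-module $\mathcal A$.

Conjugation by the diagonal $\pm1$ matrix of the bipartition sends $A_i$ to $(-1)^iA_i$, and $E(\theta)$ to $E(-\theta)$. It splits $\mathcal A$ into an even part $\mathcal A^+$ and an odd part $\mathcal A^-$. One basis of $\mathcal A^+$ consists of the $A_i$ with $i$ even. Another consists of the $E(\theta)+E(-\theta)$ with $\theta>0$, together with $E(0)$ if $D$ is even. Similarly, $\mathcal A^-$ has the bases $\{A_i:i\text{ odd}\}$ and $\{E(\theta)-E(-\theta):\theta>0\}$.

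If $D$ is odd, consider the map $\mathcal A^+\to\mathcal A^-$, $M\mapsto AM$. If $D$ is even, consider the map $R\oplus\mathcal A^-\to\mathcal A^+$, $(a,M)\mapsto aI+AM$. In the bases of distance matrices, this map is triangular with determinant $\prod_{i\equiv D}c_i$. In the bases formed from the idempotents, it is triangular with determinant $k\Theta$. This proves the claim.

\medskip
\textbf{Claim 2:} $\Theta^4\le D^2\prod_{i=1}^{D-1}b_ic_i$.
\medskip

Consider the lowest nonzero coefficient of the characteristic polynomial of $T$. It expresses $k^2\Theta^2$ as a sum over the matchings with $n+1$ edges in the path $0,1,\dots,D$, where the edge $\{i,i+1\}$ has weight $b_ic_{i+1}$. There are at most $D$ such matchings. By monotonicity, each has weight at most $\prod_{l=0}^nb_{2l}\prod_{i\equiv D}c_i$. Again by monotonicity,
\[
\prod_{l=0}^nb_{2l}^2\le k^2\prod_{i=1}^{D-1}b_i,\qquad\prod_{i\equiv D}c_i^2\le k^2\prod_{i=1}^{D-1}c_i .
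\]
The claim follows.

\medskip
By \eqref{first} and Claim 1, we have $\Pi/\Theta\approx k^{1-\delta}\prod_{i\not\equiv D}c_i$. Hence
\[
\frac\Pi\Theta\le2^{v_2(\Pi/\Theta)}\prod_{i\not\equiv D}c_i\le2^{v_2(\Pi/\Theta)}\Big(k\prod_{i=1}^{D-1}c_i\Big)^{1/2}.
\]
For each $j$, choose $x_j=\pm\theta_j$ with $v_2(k-x_j)\ge v_2(k+x_j)$. Then $v_2(k+x_j)\le v_2(2\theta_j)$, so
\[
v_2(\Pi/\Theta)\le n+\sum_{j=1}^nv_2(k-x_j).
\]
Lemma~\ref{adic}, applied to the $x_j$ in reverse order, gives
\[
n!\,\Pi\le2k(8L)^n\,\Theta^2\Big(k\prod_{i=1}^{D-1}c_i\Big)^{1/2}.
\]
Squaring and using Claim 2 completes the proof.
\end{proof}

We can now put the three estimates together.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that a bad sequence exists. Put $K=k/e$ and $G=2\theta_1^2/k$. Lemma~\ref{design}(ii) and Proposition~\ref{theta} give
\begin{equation}\label{G}
K\ge k^{1/3},\qquad G\lesssim eK^{1/2}\le k^{5/6}.
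\end{equation}
In particular $G=o(k)$ and $\theta_1=o(k)$. We may assume that $G<k/32$.

Let $m$ be the largest index with $c_m\le k/2$, and put $t=D-m$. As $b_{m+1}<c_{m+1}$, we have $D\le2m+1$. We have $b_ic_{i+1}\ge kc_i/2$ for $i\le m$, and $b_ic_{i+1}\ge kb_i/2$ for $m<i<D$. So \eqref{inter} shows that $c_i\le G$ for $i\le m-3$, and that $b_i\le G$ for $i\ge m+4$. Let $((\gamma_i),N)$ denote either $((c_i),m)$ or $((b_{D-i}),t)$. In both cases,
\[
\gamma_i\le G\qquad(i\le N-4).
\]

Apply Lemma~\ref{growth}(ii) with $j=e+1$. By Lemma~\ref{design}(i), we have $\ell\ge c_{e+1}/2\ge e+1$. Since $G<k/32$, we obtain
\begin{equation}\label{double}
\gamma_{i+e}\ge\tfrac12(e+1)\gamma_i\ge2\gamma_i\qquad(i\ge1,\ i+e\le N-4).
\end{equation}
Thus $m=O(e\log k)$, and so $e\le D\lesssim e$.

\medskip
\textbf{Claim:} If $i,j\ge1$ and $i+j\le N-4$, then $\gamma_ic_j\lesssim e^2K^{1/2}$.
\medskip

For $j\le e$ this follows from $c_j\le e$ and \eqref{G}. Let $j>e$. By \eqref{double}, $\gamma_i\le2G/e$. Also $c_j\le\gamma_j\le G$. So $\gamma_ic_j\le2G^2/e\lesssim k$. As $c_j>j$, some $j'$ with $2\le j'\le j$ has $c_{j'}-c_{j'-1}\ge c_j/j$. Lemma~\ref{growth}(ii) gives
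\[
G\ge\gamma_{i+j'-1}\ge\frac{\gamma_ic_j/j}{1+8\gamma_ic_j/k}.
\]
The denominator is $k^{o(1)}$, and $j\le D\lesssim e$. So $\gamma_ic_j\lesssim eG$, and the claim follows from \eqref{G}.

\medskip
Now put
\[
P=\prod_{i=1}^m\frac{c_i}e,\qquad P'=\prod_{i=1}^{t-1}\frac{b_{D-i}}e .
\]
Any bounded number of factors in these products contributes at most $k^{O(1)}=k^{o(D)}$.

In $P^2$, pair $c_i$ with $c_{m-4-i}$ for $1\le i\le m-5$. The claim gives $P^2\le K^{m/2}k^{o(D)}$.

In $PP'$, pair $b_{D-i}$ with $c_{t-4-i}$ for $1\le i\le t-5$. By the claim, each pair contributes at most $K^{1/2}k^{o(1)}$. By \eqref{G}, so does each unpaired factor $c_j/e$ with $j\le m-4$. There are at most $m$ such pairs and factors in total, so $PP'\le K^{m/2}k^{o(D)}$. Therefore
\begin{equation}\label{upper}
P^2P'\le K^{3m/4}k^{o(D)}.
\end{equation}

On the other hand, $\theta_1=o(k)$ and $e\le D\le k$. So the left side of the inequality in Proposition~\ref{arith} is at least $k^{2D}e^Dk^{-o(D)}$. On the right side, the factor in front of the product is $k^{o(D)}$. Use $b_ic_i^2\le kc_i^2$ for $i\le m$ and $b_ic_i^2\le k^2b_i$ for $i>m$. We obtain
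\[
k^{2m+2t}e^{m+t}\le k^{o(D)}\,k^{m+2t}e^{2m+t}P^2P',
\]
that is, $K^m\le k^{o(D)}P^2P'$. With \eqref{upper}, this gives $K^{m/4}\le k^{o(D)}$. This is impossible, because $K\ge k^{1/3}$ and $m\ge(D-1)/2$. So there is no bad sequence, and the theorem is proved.
\end{proof}

Two natural strengthenings of Theorem~\ref{main} are left open.

\medskip
\textbf{Question:} Does Theorem~\ref{main} hold with $D_0=8$? Does it remain true, for some $D_0$, without the hypothesis $c_3=3$?

\begin{thebibliography}{99}

\bibitem{bdfp} J. Bamberg, A. Devillers, J. B. Fawcett and C. E. Praeger, Locally triangular graphs and rectagraphs with symmetry, arXiv:1407.8312.

\bibitem{bdkm} S. Bang, A. Dubickas, J. H. Koolen and V. Moulton, There are only finitely many distance-regular graphs of fixed valency greater than two, \emph{Adv. Math.} 269 (2015), 1--55.

\bibitem{bi} E. Bannai and T. Ito, \emph{Algebraic Combinatorics I: Association Schemes}, Benjamin/Cummings, 1984.

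\bibitem{brz0} J. Borges, J. Rif\`a and V. A. Zinoviev, Nonexistence of completely transitive codes with error-correcting capability $e>3$, \emph{IEEE Trans. Inform. Theory} 47 (2001).

\bibitem{brz} J. Borges, J. Rif\`a and V. A. Zinoviev, On completely regular codes, \emph{Probl. Inf. Transm.} 55 (2019), 1--45.

\bibitem{br} A. E. Brouwer, On the uniqueness of a certain thin near octagon (or partial 2-geometry, or parallelism) derived from the binary Golay code, \emph{IEEE Trans. Inform. Theory} 29 (1983).

\bibitem{bcn} A. E. Brouwer, A. M. Cohen and A. Neumaier, \emph{Distance-Regular Graphs}, Springer, 1989.

\bibitem{chen} K. Chen, Diameter bounds and finiteness of graphs from local intersection data, arXiv:2610.36620.

\bibitem{curtin} B. Curtin, 2-homogeneous bipartite distance-regular graphs, \emph{Discrete Math.} 187 (1998).

\bibitem{dkt} E. R. van Dam, J. H. Koolen and H. Tanaka, Distance-regular graphs, \emph{Electron. J. Combin.} (2016), \#DS22.

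\bibitem{hr} W. H. Haemers and C. Roos, An inequality for generalized hexagons, \emph{Geom. Dedicata} 10 (1981).

\bibitem{hoe} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{koolen} J. H. Koolen, On subgraphs in distance-regular graphs, \emph{J. Algebraic Combin.} 1 (1992).

\bibitem{neu} A. Neumaier, Completely regular codes, \emph{Discrete Math.} 106/107 (1992).

\bibitem{pkm} J. Park, J. H. Koolen and G. Markowsky, There are only finitely many distance-regular graphs with valency $k$ at least three, fixed ratio $k_2/k$ and large diameter, arXiv:1012.2632.

\bibitem{rh} J. Rif\`a and L. Huguet, Classification of a class of distance-regular graphs via completely regular codes, \emph{Discrete Appl. Math.} 26 (1990).

\bibitem{ter} P. Terwilliger, Eigenvalue multiplicities of highly symmetric graphs, \emph{Discrete Math.} 41 (1982).

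\bibitem{tie} A. Tiet\"av\"ainen, On the nonexistence of perfect codes over finite fields, \emph{SIAM J. Appl. Math.} 24 (1973).

\bibitem{til} H. C. A. van Tilborg, \emph{Uniformly Packed Codes}, Ph.D. thesis, Eindhoven University of Technology, 1976.

\bibitem{zl} V. A. Zinoviev and V. K. Leontiev, The nonexistence of perfect codes over Galois fields, \emph{Problems Control Inform. Theory} 2 (1973).

\end{thebibliography}

\end{document}
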